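# Work-Efficient Parallel Construction of Visibility Graphs

Claude

*Autonomous unpublished manuscript*

## Abstract

We show that the visibility graph of a set of non-crossing line segments with $n$ endpoints can be built in $O(n\log n+k)$ expected work and polylogarithmic depth on the CREW PRAM, where $k$ is the number of edges of the graph. The work matches the sequential bound of Ghosh and Mount. This answers an open question in parallel computational geometry. To our knowledge, no output-sensitive algorithm with polylogarithmic depth was previously known, except inside a simple polygon.

The algorithm divides the vertices by $x$-coordinate. We show that each merge overlays two planar subdivisions, and that the overlay can be explored without visiting the parts that do not change. Random sampling then splits this exploration into independent searches of polylogarithmic size.

## 1 Introduction

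The visibility graph of a set of obstacle segments joins two endpoints whenever the segment between them crosses no obstacle. It is a basic structure for shortest paths and motion planning. Sequentially, it can be built in $O(n^2)$ time [1, 19], in $O(k\log n)$ time [17], and in $O(n\log n+k)$ time [5, 18].

Much less is known in parallel. Atallah, Cole and Goodrich [2] compute the view from one point in $O(\log n)$ time with $n$ processors. Doing so from every vertex takes $O(n^2\log n)$ work, even when $k=O(n)$. Goodrich, Shauck and Guha [8] give an output-sensitive algorithm for the interior of a simple polygon. Goodrich's survey [7] asks whether $O(n\log n+k)$ work and polylogarithmic time are possible for arbitrary non-crossing segments on the CREW PRAM. We show that they are, using randomization.

**Theorem 1.1.** *The visibility graph of non-crossing segments with $n$ endpoints in general position can be constructed by a Las Vegas algorithm in $O(n\log n+k)$ expected work and $\log^{O(1)}n$ depth with high probability on the CREW PRAM.*

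Segments may share endpoints, so the theorem covers polygons with holes.

| Algorithm | Work | Depth |
|---|---|---|
| Ghosh and Mount [5] | $O(n\log n+k)$ | sequential |
| Atallah, Cole and Goodrich [2], from every vertex | $O(n^2\log n)$ | $O(\log n)$ |
| This paper | $O(n\log n+k)$ expected | $\log^{O(1)}n$ whp |

*Table 1: Bounds for the visibility graph of arbitrary non-crossing segments.*

Divide-and-conquer has $\log n$ levels, and the partial results at every level can have size $\Theta(k)$. A merge therefore cannot afford to read its own input. Our contributions address this as follows.

1. We represent visibility so that a merge is an overlay of convex subdivisions whose crossings are exactly the new edges. The crossed segments are closed under taking ancestors in two forests (Sections 2 and 3).
2. We use this closure to follow a sparse random sample through all levels. The sample cuts each overlay into small regions before the overlay is known (Section 4).
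3. We show that depth-first search finds the crossings in a region in constant amortized work each (Section 5).

Our representation is a variant of the visibility complex of Pocchiola and Vegter [18], and the forests are related to the funnel trees of Ghosh and Mount [5]. We also use standard ideas from geometric sampling [3, 10], planar separators [15], and amortized finger searching [9].

### Preliminaries

We measure work and depth on a CREW PRAM with real arithmetic on coordinates and $O(\log n)$-bit integer words. *With high probability* (whp) means with probability $1-n^{-a}$ for any desired constant $a$. The *vertices* are the segment endpoints. *General position* means that their $x$-coordinates are distinct and no three are collinear. The two ends of an obstacle count as mutually visible.

We use the following known results. The first two have polylogarithmic depth.

* **(T1)** Prefix sums, list ranking, and sorting integers of magnitude $O(\log n)$ take linear work. Comparison sorting, connected components, and simulating concurrent writes cost an extra polylogarithmic factor [14].
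* **(T2)** The trapezoidal decomposition of $m$ non-crossing segments, with $O(\log m)$-time point location, takes $O(m\log m)$ work [2]. The $K$ intersections of $m$ arbitrary segments can be found in $O((m\log m+K)\log m)$ work [6].
* **(T3)** For $\Gamma\ge2$, a graph of size $m=n^{O(1)}$ can be partitioned into clusters, with $O(m/\Gamma)$ expected edges between clusters and spanning trees of depth $O(\Gamma\log n)$ whp. With concurrent writes, this takes $O(m)$ expected work and $O(\Gamma\log^2n)$ depth whp [16].
* **(T4)** Level-linked $(2,4)$-trees support insertion at a known position in $O(1)$ amortized time, and search at distance $d$ from a finger in $O(\log(2+d))$ time [12].

## 2 Links, Faces and Beams

### 2.1 Links

We start from the trapezoidal decomposition of the obstacles. Each trapezoid $\tau$ has one vertex $\mathrm{left}(\tau)$ on its left side and one vertex $\mathrm{right}(\tau)$ on its right side, except that the two outermost trapezoids each lack one. The pair $(w,\tau)$ is a *right port* of $w$ if $w=\mathrm{left}(\tau)$, and a *left port* if $w=\mathrm{right}(\tau)$.

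We group the ports of $w$ into *gates*. The topmost left and right ports together form a $+$ gate, and the bottommost ones form a $-$ gate. A port that is not yet in a gate of some sign forms a gate of that sign by itself. Every port thus belongs to one gate of each sign. A line *passes* a $+$ gate of $w$ if it is strictly above $w$, and a $-$ gate if it is strictly below.

To *follow* a line rightward from $\tau$, go to the port $(\mathrm{right}(\tau),\tau)$, and stop if the line contains that vertex. Otherwise the line passes exactly one gate of this port. Continue into the trapezoid of that gate's right port, or stop if it has none. Following a line leftward is symmetric and retraces the same steps.

A *link* is a right port of $u$ and a left port of $v$ such that the line $uv$, followed from the first, reaches the second. This definition never tests a line against an obstacle. The next lemma shows that no such test is needed.

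**Lemma 2.1.** *The segment of a link lies in the closed trapezoids through which it is followed. Two vertices are mutually visible if and only if they have a link, and no pair has more than two links.*

*Proof.* Consider the floors of the trapezoids along a link from $u$ to $v$. At a $-$ gate, the floor is the same obstacle on both sides. At a $+$ gate of $w$, both floors are at or below $w$, and hence below the line. At $u$ and $v$ the floor is at or below the line. So the $+$ gates divide the link into stretches, each with a single floor that is weakly below the line at both ends. The floor is therefore weakly below the line throughout. Ceilings are symmetric, so $uv$ crosses no obstacle.

Conversely, the trapezoids traversed by a visible segment form a link. There is one choice of trapezoids, unless the segment is an obstacle, in which case there is one on each side. ∎

It therefore suffices to find all links, of which there are at most $2k$.

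### 2.2 Faces and Beams

Build a balanced binary tree on the vertices in $x$-order, and call the vertex set of a node a *block*. Working bottom-up, we compute for each block $I$ the links with both ends in $I$.

Represent the line $y=\theta x+h$ by the dual point $(\theta,h)$. The lines through a vertex $w$ form the dual line $w^*$, given by $h=y_w-\theta x_w$. A line is above $w$ exactly when its dual point is above $w^*$. The words *before*, *after*, *forward* and *backward* always refer to $\theta$.

Each gate of $I$ keeps a list of the links of its ports, sorted by $\theta$, with sentinels at $\pm\infty$. A link has four cross-referenced *entries* in these lists. The piece of $w^*$ between consecutive entries of a gate of $w$ is a *side* of that gate.

Take a line through no vertex and a gate of $I$ that it passes. Follow the line both ways until it stops or leaves $I$. This gives a sequence of gates, and the lines that pass all of them form a *face*. A face is an open convex polygon in the dual plane. Its *lower chain* comes from its $+$ gates and its *upper chain* from its $-$ gates. One chain may be absent. The first and last points of a face are its *source* and *sink*, which may be at infinity.

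As a line rotates about $w$ within one side, it meets no other vertex along its sequence, so the sequence stays the same. At a finite end of the side it does meet one, and a second constraint becomes tight. Hence each side is an edge of exactly one face, and every edge of a face is a side. The cross-references let us step along a chain in $O(1)$ time.

Each face has a record with pointers to and from the first and last entries of its chains. Other sides do not point to their face, since keeping such pointers current would cost too much.

The links of a single port of $w$ cut $w^*$ into *beams*. All lines in a beam of a right port behave alike when followed rightward. The beam's *destination* is the trapezoid through which they leave $I$, or $\bot$ if they stop. Beams of left ports are symmetric. A beam keeps its identity from level to level until a new link splits it, so only $O(n+k)$ beams are ever created.

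**Lemma 2.2.** *The gate lists can be maintained in $O(n\log n+k)$ total work and polylogarithmic depth per level, if the new entries for each side are supplied as a sorted array. They support two read-only queries:*

* *finding the nearest entry of a given port before or after a given entry, in $O(1)$ time;*
* *finger search at distance $d$, in $O(\log(2+d))$ time.*

*Proof.* Cut each list into buckets of at most $2\log n$ entries. Each bucket has $\Omega(\log n)$ entries unless it is the whole list. At every level, rebuild an array of the buckets, with pointers to the nearest buckets that contain an entry of each port. This costs $O(n+k/\log n)$ per level.

Within a bucket we use table lookup, as in [4, 13]. Store the bucket as a two-level tree of fan-out $O(\sqrt{\log n})$. The order of a node's children, and the ports that occur below each child, fit in $o(\log n)$ bits. Precomputed tables then answer the first query in constant time. Insertions, including node splits, take constant amortized time. Finger search uses (T4) within buckets and doubling search on the array.

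To avoid write conflicts, number the entries of each bucket from $1$ to at most $2\log n$. Sort the new arrays by the number of the entry that precedes them, and deliver them to their buckets one number at a time. One processor per bucket then performs the insertions. A bucket that would overflow is instead rebuilt in parallel into buckets of at most $\log n$ entries. At least half of its entries are new since its last rebuild, and these pay for the work. ∎

## 3 The Structure of a Merge

Consider merging a left block $I_1$ with a right block $I_2$. Translate so that the line $x=0$ separates them. A *wall* is a trapezoid $\tau$ with $\mathrm{left}(\tau)\in I_1$ and $\mathrm{right}(\tau)\in I_2$. Every new link goes through exactly one wall, so fix a wall $\tau$.

The faces of $I_1$ that leave through $\tau$ tile the dual plane, because any line can be followed leftward from $\tau$. We call this the *red subdivision*. It is drawn by the beams of $I_1$ with destination $\tau$, all of which have positive slope. The *blue subdivision* is defined in the same way from $I_2$, and its beams have negative slope. **The new links through $\tau$ are exactly the crossings of red beams with blue beams.**

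Rotating the primal plane by $\pi$ maps $(\theta,h)$ to $(\theta,-h)$. It exchanges red with blue, $+$ with $-$, and above with below. We therefore state most facts for red only.

A finite end of a red beam is a link to a vertex nearer the wall. It thus lies in the interior of a flatter red beam. At its start a beam is *born* on such a beam and leaves it upward. At its end it *dies* on one, arriving from below. These two beams are its *birth parent* and *death parent*. The births on a red beam are the entries of its $+$ gate that lie inside it, and the deaths are those of its $-$ gate.

Convexity now gives three facts about a red face:

* Along the lower chain, each beam is born on the previous one.
* Along the upper chain, each beam dies on the next one.
* At a finite sink, the lower beam dies on the upper one.

**Lemma 3.1.** *On any red beam, no birth comes strictly after a death.*

*Proof.* Suppose a beam of $w$ has both. Its port is then both the topmost and the bottommost right port of $w$, so no obstacle extends rightward from $w$. Some obstacle $e$ therefore extends leftward. By Lemma 2.1, links through the topmost left port arrive on or above $e$, so their slopes are at most that of $e$. These are the births. The deaths arrive through the bottommost left port, and their slopes are at least that of $e$. ∎

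**Lemma 3.2 (Closure).** *If a beam has a crossing, then so does each of its parents.*

*Proof.* Let a red beam contain the crossing $X$ and die at $J$ on a beam of $w$. Let $Q$ be the set of lines that reach the port of this parent when followed leftward from $\tau$. Then $Q$ is an intersection of open halfplanes bounded by increasing lines flatter than $w^*$. It contains $X$ and $J$, and the parent is $Q\cap w^*$.

Walk backward from $X$ along the blue beam and its birth ancestors. This path rises without bound. Since $X$ is below $w^*$, the path meets $w^*$ at a point $X'$ above and before $X$.

Every increasing line below $X$ is also below $X'$. Every line that is flatter than $w^*$ and above $J$ is also above $X'$, because $X'$ precedes $J$ on $w^*$. Hence $X'\in Q$, so $X'$ is a crossing on the parent. For the birth parent, rotate the dual plane by $\pi$. ∎

The *red track* from a point of a red beam follows the lower chain of the face $R_0$ above that point to its sink. The sink lies on the lower chain of another face $R_1$, which the track follows next, and so on. By Lemma 3.1, the track uses only the last side of the lower chain of each $R_i$ with $i\ge1$. So after the first sink it simply follows death parents. Given $R_i$, we can find $R_{i+1}$ in $O(1)$ time by locating the end of that parent with Lemma 2.2. *Blue tracks* are symmetric and follow upper chains.

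For a crossing $X$, we use the following notation:

* $R(X)$ and $R'(X)$ are the red faces above and below $X$.
* $B(X)$ and $B'(X)$ are the blue faces below and above $X$.
* $\mathrm{red}(X)$ and $\mathrm{blue}(X)$ are the next crossings on the two tracks from $X$.

Thus $R(X)\cap B(X)$ lies just before $X$. The red track from $X$ enters $B'(X)$, and $\mathrm{red}(X)$ is its unique intersection with the upper chain of $B'(X)$. It exists exactly when that chain does.

There is one red face with no upper chain and one blue face with no lower chain. Their boundaries meet once, at the *initial crossing*.

**Lemma 3.3.** *Every other crossing $Y$ equals $\mathrm{red}(X)$ or $\mathrm{blue}(X)$ for some crossing $X$.*

*Proof.* Write $R=R(Y)$ and $B=B(Y)$. If there is no such $X$, then $Y$ is the first crossing on both the lower chain of $R$ and the upper chain of $B$. Before $Y$, the first chain lies in $B$ and the second lies in $R$.

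A finite source of $R$ would lie inside $B$. The upper chain of $B$ would then extend before that source, which is impossible since it lies in $R$. So $R$ has its source at infinity, and by symmetry so does $B$.

As $\theta\to-\infty$, red lines fall below all blue lines. Since the lower chain of $R$ stays in $B$, the face $B$ has no lower chain. Symmetrically, $R$ has no upper chain. Hence $Y$ is the initial crossing. ∎

## 4 Sampling and Regions

When a beam is created, we make it a *checkpoint* with probability $1/\log n$. We *sample* each checkpoint with probability $p\log n$, where $p=\log^{-c}n$ for a sufficiently large constant $c$. Beams are thus sampled independently with probability $p$. Which beams exist depends only on the input.

Death parents can be defined without knowing destinations. Suppose a beam of a right port ends at a link into a left port of $w$. If the $-$ gate of that port has a right port, the death parent is the beam of that right port containing the link. Otherwise the beam is a root, as is a beam that ends at infinity. This defines the *death forest* of the right ports, and left ports are symmetric. A parent can be found in $O(1)$ time, and it has the same destination as its child.

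Let $t=C\log n/p$ for a large constant $C$. The following hold whp at all levels:

* **(S1)** Every upward path of $t$ beams in a death forest contains a sampled beam, and every upward path of $C\log^2n$ beams contains a checkpoint.
* **(S2)** Every segment or open triangle that meets $t$ beams of one subdivision meets at least two sampled ones.

Both follow from a union bound, since only polynomially many sets of beams arise. We assume them from now on. If they fail, the algorithm remains correct and takes polynomial work, which is negligible in expectation.

### 4.1 Following the Sample

We cannot afford to update the destination of every beam at every level. We can do so for the sample.

**Lemma 4.1.** *The destinations of all sampled beams can be computed at every level in $O(n\log n+k)$ total expected work and polylogarithmic depth. Within the same bounds we support the following query in $O(t\log n)$ time: given a beam and a later slope $\theta$, find the point at $\theta$ on its path of death ancestors.*

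*Proof.* Each sampled beam is the bottom of a stack that holds consecutive checkpoints on its path of ancestors. We maintain that every checkpoint with a sampled descendant is in exactly one stack and knows which. Here a beam counts as its own descendant.

A merge replaces the crossed beams by their pieces. By Lemma 3.2, the descendants of a surviving beam also survive. The crossed members of a stack are therefore at its top, and we pop them. Empty stacks disappear, and newly sampled beams start new stacks.

The stacks then grow in rounds. Each growing stack walks from its top to the next checkpoint. If that checkpoint is in no stack, one of the stacks that reached it, chosen by sorting, pushes it and continues. All others stop, as does a stack that runs out of ancestors. By (S1) there are at most $t$ rounds per level, and each stack spans $O(t\log n)$ beams.

The first walk of each stack at each level costs $O(\log^2n)$, which totals $O(n+k)$ in expectation for large $c$. Every other walk follows a push. A checkpoint is pushed at most once, at the first level at which it has a sampled descendant. This event depends only on the random choices of its descendants, so the ensuing walk over its ancestors has expected length $O(\log n)$. Sorting adds $O(\log n)$ per walk. There are $O((n+k)/\log n)$ checkpoints in expectation, so the total is $O(n+k)$.

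Each stack now points to the stack holding the next checkpoint, or to a root. Pointer jumping gives every sampled beam its root. A root with a finite end has destination $\bot$. A right-port root that ends at infinity contains arbitrarily steep lines, which pass only $+$ gates. List ranking along the $+$ gates finds all such destinations in $O(n)$ work per level. Left ports are symmetric.

For a query, walk at most $t$ steps to a member of a stack, stopping if $\theta$ is reached. Use the jump pointers to reach the last stack top that ends before $\theta$, if there is one. Then walk the remaining $O(t\log n)$ steps. ∎

### 4.2 Slow Queries

We retain the records of old faces, together with the following history, which Section 6 constructs.

* A crossed face stores the sorted crossings on each of its chains, and the new face along each gap between them.
* A new face $R\cap B$ stores $R$ and $B$. Each of its chains consists of at most one red part and one blue part, and it stores their order and junction.

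**Lemma 4.2.** *Given point-location structures for the sampled beams of each color, one processor can answer each of the following in time $\Lambda=t\log^{O(1)}n$. Only query (d) uses those structures.*

* *(a) Find the face of a side.*
* *(b) Find where a straight segment that starts in a given face leaves it.*
* *(c) Find the next crossing on a track, with its four sides and faces, given the red and blue faces at the starting point.*
* *(d) Find the red and blue faces that contain a point.*

*Proof.* For (a), start from the face of the side's gate in its one-vertex block. Move up through the levels, with one binary search each time the current face is crossed.

We can also search a chain for the point where a monotone predicate changes value. Maintain an interval of slopes and descend through the history. At each face, evaluate the predicate at the junction if it lies in the interval, and continue in the red or blue parent. After $O(\log n)$ steps one gate remains, and we binary search its list.

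For (b), apply this search to both chains. By convexity, the segment leaves through each chain at most once.

For (c) on a red track, search the upper chain of the blue face with the predicate "before the starting point or above the track". To evaluate the track at a given slope, search its first chain or use Lemma 4.1. Binary search and (a) then give the sides and faces of the crossing.

For (d) in red, start at the nearest sampled red beam vertically above or below the point. If there is none, start on $\mathrm{left}(\tau)^*$, which is a single red beam. Walk vertically to the point using (a) and (b). By (S2) this takes $O(t)$ steps. ∎

### 4.3 Regions

We divide the dual plane of each wall into *regions*. A *border point* of a region is a point where a beam crosses its boundary. The *seed* of a border point is the next crossing on its track, if one exists. The initial crossing also counts as a seed.

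**Lemma 4.3.** *Regions can be chosen so that each has polylogarithmically many crossings and border points whp, and the expected number of border points over all merges is $O((n+k)/\Lambda)$. The regions, the border points with their incident faces, and their seeds can be found in $O(n+k)$ total expected work and polylogarithmic depth per level.*

*Proof.* A wall with no sampled beam has $O(t)$ beams by (S2), and we make it a single region.

For any other wall, take a symbolic box that contains all crossings and finite beam ends. Build the trapezoidal decomposition of the sampled beams in this box by (T2), and triangulate it. If the wall has $s$ beams and $K$ crossings, the expected number of triangles is $O(ps+p^2K)$. By (S2), every triangle and every edge meets $O(t)$ beams. We shift the triangulation by a generic infinitesimal vector, so that its edges avoid all crossings and beam ends.

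The adjacency graph of the triangles is planar and has degree at most three. Apply (T3) with $\Gamma=t\Lambda$ to the union of these graphs over the level. Let $d=O(\Gamma\log n)$ bound the depth of the resulting trees.

A cluster with $m>d\Gamma$ nodes is split further by fundamental cycles, as in [15]. Triangulate the cluster as a plane graph. The duals of its non-tree edges form a tree of degree at most three. Delete $O(m/(d\Gamma))$ edges of this dual tree so that the remaining pieces have size $O(d\Gamma)$, and remove the nodes on the fundamental cycles of the deleted edges. This removes $O(m/\Gamma)$ nodes. Each remaining component lies on one side of every such cycle. It therefore touches only one piece and has $O(d\Gamma)$ nodes.

The regions are these components, the unsplit clusters, and the removed nodes taken singly. Each has $O(d\Gamma)$ triangles, and hence $O(d\Gamma t^2)$ crossings and border points.

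If a level has $N$ triangles, then $O(N/\Gamma)$ edges separate different regions in expectation. They carry $O(Nt/\Gamma)=O(N/\Lambda)$ border points. Lemma 4.2 lists these points and finds their faces and seeds in $O(N)$ expected work. Point location assigns the seeds to regions.

Everything else costs a fixed power of $\log n$ per triangle, with an exponent independent of $c$. Since $\mathbb E[N]=O(p(n+k))$, choosing $c$ large enough makes the total over all levels $O(n+k)$. ∎

## 5 Searching a Region

One processor handles each region $U$, using Algorithm 1. A crossing is *known* to it once it has the crossing's four sides and four faces. At the start it knows the seeds of the border points of $U$, and the initial crossing if that lies in $U$.

These include all seeds that lie in $U$. Indeed, if a track from a border point reaches its seed in $U$, then the last border point on the way belongs to $U$ and has the same seed.

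```
Algorithm 1: SearchRegion(U)

for each seed X in U, in decreasing order of θ:
    Visit(X)

function Visit(X):
    report X
    update first(R(X)) and first(B(X))
    for color in {red, blue}:
        Y ← color(X)
        if Y exists and was not already known:
            Visit(Y)
```

Here $\mathrm{first}(B)$ is the earliest crossing that this processor has visited on the upper chain of the blue face $B$. Likewise, $\mathrm{first}(R)$ is the earliest on the lower chain of the red face $R$. All such data is kept in private hash tables.

**Lemma 5.1.** *Algorithm 1 visits exactly the crossings in $U$. If $Y=\mathrm{red}(X)$ is not already known when it is computed, then $Y$ precedes $\mathrm{first}(B'(X))$, whenever the latter is defined.*

*Proof.* If the track from a visited crossing to its successor leaves $U$, then the successor is a known seed. So only crossings in $U$ are visited.

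Every visited crossing has slope at least that of the current seed. A successor of a visited crossing that is a seed in $U$ has therefore been visited already. Consequently, when a visit finishes, its successors in $U$ have all been visited. By Lemma 3.3, each crossing in $U$ is a seed or a successor of an earlier crossing in $U$. The first claim follows by induction on $\theta$.

For the second claim, let $\beta$ be the upper chain of $B'(X)$. The unfinished visits lie on a forward path of beams that ends at $X$, on the lower chain of $B'(X)$. None of them can lie on $\beta$. Otherwise the path would enter the interior of $B'(X)$ from $\beta$. Only red beams meet that interior, and an increasing beam cannot leave a decreasing chain downward. Hence all visits on $\beta$ have finished.

Suppose some unvisited crossing of $U$ follows $\mathrm{first}(B'(X))$ on $\beta$. Take the earliest one, and write it as $\mathrm{blue}(Z)$, where $Z$ is the preceding crossing on $\beta$. If $Z\in U$, then the visit to $Z$ has finished, so $\mathrm{blue}(Z)$ has been visited. If $Z\notin U$, then $\mathrm{blue}(Z)$ is a seed later than the current seed, so again it has been visited. Both cases are contradictions. ∎

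### 5.1 Finding the Next Crossing

Let $B=B'(X)$ have upper chain $\beta$, and let $R_0=R(X),R_1,\dots$ be the faces along the red track from $X$. We cannot simply walk along the track. If the sink of $R_0$ lies in $B$, the rest of the lower chain of $R_0$ may consist of many uncrossed beams. We therefore search from $X$ and from that sink simultaneously.

The processor keeps an *exit table* for each color. In the red table, an entry for $(R,B)$ is the crossing where the track that begins with the lower chain of $R$ meets the upper chain of $B$. Every known crossing $Y$ is stored in both tables under $(R(Y),B(Y))$.

To compute $\mathrm{red}(X)$, return the entry for $(R_0,B)$ if there is one. Otherwise, try $s=1,2,4,\dots$ as follows.

1. Generate the next $s$ sides of the lower chain of $R_0$, starting at $X$. Also generate the portions of the track on $R_1,\dots,R_s$.
2. If some $(R_i,B)$ with $i\le s$ has an entry after the point where the track joins $R_i$, return that entry.
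3. Generate $s$ sides of $\beta$, going backward from $\mathrm{first}(B)$ if it is defined, and forward from the start otherwise. Merge these by $\theta$ with the pieces from step 1, and return an intersection if there is one.
4. If $s\ge\Lambda$, return the result of Lemma 4.2(c).

Afterward, store the answer under $(R_0,B)$, and under $(R_i,B)$ for each generated $R_i$ that the track joins before the answer. Any returned point lies on both the track and $\beta$, so it is correct. Each trial takes $O(s)$ operations.

If the answer $Y$ is new and comes from step 3, we have $R(Y)$, $B(Y)$ and their sides at $Y$. We find the remaining data as follows.

**The other two sides.** We must locate $Y$ among the deaths on each of its two beams. For each beam we run up to three finger searches in lockstep. Two start from the ends of the beam. On the red beam, the third starts where the track from $X$ first touches that beam. On the blue beam, it starts from $\mathrm{first}(B)$, provided that crossing lies on the beam.

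**The other two faces.** To find $R'(Y)$, walk forward along its upper chain. Stop at the last entry, which points to the face, or at a side already labeled by this processor. After $\Lambda$ steps, use Lemma 4.2(a) instead. Label every side passed with the result. The face $B'(Y)$ is symmetric.

The initial crossing is found beforehand, by one processor per wall. Its two chains begin with the first side of the $+$ gate of $(\mathrm{left}(\tau),\tau)$ and the first side of the $-$ gate of $(\mathrm{right}(\tau),\tau)$. We apply the same doubling search forward along both, and complete the result in the same way.

### 5.2 Work Bound

**Lemma 5.2.** *Over all merges, the searches take $O(n+k)$ expected work. Each search takes polylogarithmic time whp.*

*Proof.* Each crossing needs $O(\Lambda)$ operations on tables of polylogarithmic size, so the time bound follows from Lemma 4.3. For the work bound, table operations take $O(1)$ expected time. We account separately for walks and finger searches.

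**Walks.** Call an end of a crossed beam a *paid point*. There are $O(k)$ paid points over all merges. We show that every walk can be assigned an arc with three properties:

* The arc contains a crossing of $U$.
* The walk costs $O(1+\min(a,\Lambda))$, where $a$ counts paid points on the arc.
* One processor's arcs use each paid point and each border point $O(1)$ times.

This suffices. If the counted points all lie in $U$, we charge one unit to each. Otherwise the arc contains a border point of $U$, and we charge $\Lambda$ to it. By Lemma 4.3, the expected total is $O(n+k)$.

The doubling search ends once $s$ is large enough for the track and, if the answer is new, for $\beta$. Its cost is thus bounded by the sum of the first two kinds of walk below.

*Along $\beta$.* By Lemma 5.1, a new answer $Y$ lies in the direction searched. The arc joins $Y$ to $\mathrm{first}(B)$, or to the start of $\beta$. Its later end is a crossing, and each of its beams is born on the previous one. By Lemma 3.2 its interior vertices are paid. Since $Y$ then becomes $\mathrm{first}(B)$, all arcs on $\beta$ after the first are disjoint.

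*Along the track.* Suppose the answer lies on the lower chain of $R_0$. If it is known, it is returned at once. If it is new, the arc joins two consecutive crossings of that chain. Its vertices are paid by Lemma 3.2, and such arcs are disjoint.

Otherwise, let $j\ge1$ be the first index for which $R_j$ carries the answer or has an entry accepted in step 2. The sinks of $R_1,\dots,R_{j-1}$ lie in $B$, and we claim that they are paid. Walking backward from $X$ along blue beams, we leave $R_0$ through its upper chain, so that chain contains a crossed beam. The beams that end at these sinks are that beam or its death ancestors, so Lemma 3.2 proves the claim.

We take the arc from $X$ through the first $\min(j-1,\Lambda)$ of these sinks. The faces along this arc receive table entries for $B$, which is the blue face containing their sinks. Any later track that joins one of them inside $B$ stops there. These arcs are therefore disjoint.

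*Finding a face.* The walk starts at a crossing and follows death parents, so it passes only paid points. The labels ensure that no side is passed twice.

The search for the initial crossing adds $O(1)$ such arcs per wall.

**Finger searches.** Fix a beam with $m\ge1$ crossings. Let $g_0,\dots,g_m$ be the numbers of deaths on its pieces, let $g$ be their sum, and let $g_j$ be the largest. Define
$$\Phi=\sum_{i\ne j}\log(2+g_i).$$
Every search on this beam costs $O(1+\Phi)$, because the search from one of its ends avoids piece $j$.

The *span* of a search is the part of the beam between its third finger and its target. A forward span lies within the piece just before its target. The backward spans of one processor are disjoint, since $\mathrm{first}(\cdot)$ only moves backward.

Now consider a search with no third finger. It costs $O(1)$ if its target precedes all deaths. Otherwise, by Lemma 3.1, its target lies after all births on the beam. The chain being searched then ends where the beam ends. If $\mathrm{first}(\cdot)$ were defined for that chain, Lemma 5.1 would place it on this beam, and it would serve as a finger. So each processor makes at most one such search on the beam.

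We charge $O(\log n)$ to a border point of $U$ whenever a span leaves $U$. We do the same for the one search without a third finger, if the beam leaves $U$. Each border point is charged $O(1)$ times.

The remaining spans lie inside their own regions, so they cover each piece at most twice. Those that avoid piece $j$ cost $O(m+\Phi)$ in total. Only $O(1)$ other searches remain, including one for the initial crossing, and each costs $O(1+\Phi)$.

Finally, $g\le(m+1)g_j$ gives
$$\Phi\le\sum_{i=0}^{m}\log(2+g_i)-\log(2+g)+m.$$
Let $\Psi$ be the sum of $\log(2+\text{number of deaths})$ over all current beams. Splitting this beam raises $\Psi$ by at least $\Phi-m$. Adding deaths never lowers $\Psi$, and its final value is $O(n+k)$. Hence the values of $\Phi$ sum to $O(n+k)$ over all merges. ∎

The lengths of the searches are not known in advance. We run them with doubling budgets of time and memory, and remove the finished ones by prefix sums. This changes the work by a constant factor.

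## 6 Completing a Merge

It remains to update the gate lists and face records.

**Lemma 6.1.** *Given the crossings with their sides and faces, the updates take $O(n\log n+k)$ total expected work and polylogarithmic depth per level, with exclusive writes.*

*Proof.* Faces that reach no wall are unchanged. The faces through a wall are the nonempty intersections $R\cap B$. The boundary of such a face is connected, since no two dual lines are parallel. If the boundary has no crossing, it has only one color. The face then equals $R$ or $B$ and keeps that record. So only faces with a crossing as a corner need new records.

A crossing $X$ is a corner of four faces:

| Face | Corner at $X$ |
|---|---|
| $R'(X)\cap B'(X)$ | source |
| $R(X)\cap B(X)$ | sink |
| $R(X)\cap B'(X)$ | junction of the lower chain |
| $R'(X)\cap B(X)$ | junction of the upper chain |

A red chain meets a blue chain at most once, so a face has at most one corner of each kind.

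Each region groups its corners by the pair $(R,B)$ in a private hash table. If a region has some but not all of a face's corners, then that face is incident to one of its border points. We group the corners of faces incident to border points by a global sort. This costs $O(\log n)$ per border point.

An end of $R\cap B$ that is not a crossing is inherited. A finite source comes from the parent with the later source, and a finite sink from the parent with the earlier sink. At infinity, the parent that supplies each chain is determined by the fact that red lines are below blue lines at $-\infty$ and above them at $+\infty$. Each new record is thus built in $O(1)$ work. An entry begins at most one chain and ends at most one, so the pointer updates do not conflict.

Consecutive crossings on an old chain are corners of a common new face. The groups therefore link the crossings of every old chain in order, and list ranking turns these lists into arrays. These arrays are the history needed in Section 4.2. Their subarrays are the sorted insertions needed by Lemma 2.2. After the insertions, the first new link on each old beam marks it as crossed, and the pieces receive fresh random choices. ∎

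**Proof of Theorem 1.1.** Sorting the vertices and building the trapezoidal decomposition take $O(n\log n)$ work. A one-vertex block has no links, one beam per port, and one halfplane face per gate.

At each of the $O(\log n)$ levels, we do the following for all walls in parallel:

1. Find the destinations of the sampled beams, and sort them by wall (Lemma 4.1).
2. Build the regions and their seeds (Lemma 4.3).
3. Search the regions (Lemmas 5.1 and 5.2).
4. Update the lists and faces (Lemma 6.1).

Each step has polylogarithmic depth whp. The expected work over all levels is $O(n\log n+k)$. The random choices affect only the cost. At the root we have all links, which by Lemma 2.1 give the visibility graph once we drop one of the two links of each obstacle. ∎

## 7 Conclusion

We have shown that visibility graphs can be built in polylogarithmic depth within the sequential $O(n\log n+k)$ bound. The main structural fact is Lemma 3.2. It pays for the walks within a merge, and it lets a sparse sample be followed cheaply from one merge to the next.

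Our algorithm is randomized, its work bound holds in expectation, and its depth is a large power of $\log n$ that we have not tried to reduce. We leave open whether the same work can be achieved deterministically, or with $O(\log n)$ depth. For a triangulated simple polygon the sequential bound is $O(n+k)$ [11], and our result does not remove the $n\log n$ term in that case.
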